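\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RWW}{\mathsf{RWW}}
\newcommand{\RRWW}{\mathsf{RRWW}}
\newcommand{\dRWW}{\mathsf{det\text{-}RWW}}
\newcommand{\dRRWW}{\mathsf{det\text{-}RRWW}}
\newcommand{\CRL}{\mathsf{CRL}}
\newcommand{\lend}{\mathord{\triangleright}}
\newcommand{\rend}{\mathord{\triangleleft}}
\newcommand{\pad}{\mathord{\circ}}
\newcommand{\fin}{\mathord{\ddagger}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

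\title{Window hierarchies of restarting automata\\ with auxiliary symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A restarting automaton repeatedly shortens its tape by rewriting the contents of a window of fixed size.
We study whether a larger window gives more power when auxiliary symbols are allowed.
For the monotone models, the shrinking models and nondeterministic RRWW-automata, a window of size two is known to suffice.
We show that deterministic automata behave differently: for every $K\geq 2$, some deterministic RWW-automaton with a window of size $K+1$ has no equivalent deterministic RRWW-automaton with a window of size $K$.
The window size thus defines an infinite hierarchy inside the Church--Rosser languages, and no bound on the length of rewriting rules suffices to define all of these languages.
We also show that the hierarchy of nondeterministic RWW-automata collapses, a window of size three being always sufficient.
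\end{abstract}

\section{Introduction}

Restarting automata~\cite{JMPV95} are a model of \emph{analysis by reduction}, in which a sentence is checked by simplifying it step by step.
Such an automaton scans its tape from left to right through a window of fixed size, replaces the contents of the window by a shorter word, and starts again from the left end.
An RWW-automaton restarts as soon as it has rewritten, whereas an RRWW-automaton may first read the rest of the tape.
Both may use auxiliary symbols.
Their deterministic versions accept exactly the Church--Rosser languages~\cite{NO00,NO03}, which are the languages defined by confluent length-reducing string-rewriting systems~\cite{MNO88}.

The size of the window, also called the lookahead, is a basic resource of these automata.
Without auxiliary symbols, the expressive power grows with the window~\cite{Mraz01}.
With auxiliary symbols, it is tempting to store several letters in one cell and to use a small window.
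The difficulty is that every rewrite step must delete a cell.
An input of length $n$ pays for at most $n$ steps, and packing letters together consumes the cells that later steps would need.

This difficulty has been overcome for several variants of the model, and each time a window of size two turned out to be enough~\cite{Schluter11,MO21}.
These results leave three of the four basic models untreated: deterministic RWW-automata, deterministic RRWW-automata and nondeterministic RWW-automata.
To the best of our knowledge, it has remained open for each of them whether the window size yields an infinite hierarchy.

\subsection{Contribution}

We answer this question for all three models.

For the two deterministic models the hierarchy is infinite, and it is strict at every level $K\geq2$ (Theorem~\ref{thm:det}).
It follows that Church--Rosser languages have no normal form with length-reducing rules of bounded length (Corollary~\ref{cor:crl}).
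The reason is quantitative.
When the rewriting activity of a deterministic automaton with a window of size $K$ travels from right to left across a part of the tape, at most a fraction $(K-2)/(K-1)$ of the cells of that part remains.
A larger alphabet makes up for this loss over a bounded number of trips only.
We construct languages that force arbitrarily many trips across data which must be kept.

For nondeterministic RWW-automata the hierarchy collapses: every such automaton is equivalent to one with a window of size three (Theorem~\ref{thm:nondet}).
We do not determine whether size two is already enough in this case.

\subsection{Related work}

Mr\'az~\cite{Mraz01} established the window hierarchies for automata without auxiliary symbols, and showed that RWW-automata with a window of size one accept only regular languages.
Schluter~\cite{Schluter10,Schluter11} studied the question in the presence of auxiliary symbols, and proved that size two suffices for nondeterministic RRWW-automata.
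Her simulation guesses the cell next to the window and leaves an instruction for updating it.
The guess is checked after the rewrite step, within the same cycle.
We also use guesses and update instructions.
However, an RWW-automaton cannot make this check, so our main task is to keep the number of pending instructions bounded.

Mr\'az and Otto~\cite{MO21} proved that size two suffices for monotone RWW- and RRWW-automata, deterministic or not.
They also showed that deterministic \emph{shrinking} automata, whose steps decrease a weight instead of the length, accept all Church--Rosser languages with a window of size two.
By Theorem~\ref{thm:det}, no fixed size achieves this in the original length-reducing model.

Our lower bound relies on two known tools.
The first is the existence of paths of logarithmic length in length-reducing derivations.
The second is cutting and pasting along these paths, in the manner of crossing sequences~\cite{Hennie65}.
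Both belong to the technique developed by Jurdzi\'nski and Lory\'s~\cite{JL07} for length-reducing two-pushdown automata (see also~\cite{DW86}), and we prove the versions that we need.
Our languages contain two mirror tests that compete for the same word, an idea familiar from the Gladkij language $\{w\#w^R\#w\}$ (see~\cite{BO98}).
Here these tests serve to impose an order on the computation, which lets us compare the rates at which different windows consume the tape.

\subsection{Outline}

Section~\ref{sec:prelim} gives the definitions.
Section~\ref{sec:family} introduces the separating languages, and Section~\ref{sec:operations} the operations on computations used in the lower bound.
Section~\ref{sec:strict} proves that the deterministic hierarchies are strict.
Section~\ref{sec:nondet} treats nondeterministic automata, and Section~\ref{sec:conclusion} lists remaining questions.
Two technical proofs are given in the appendices.

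\section{Preliminaries}\label{sec:prelim}

We write $\varepsilon$ for the empty word and $w^R$ for the reversal of a word $w$.
Let $\Sigma$ be an input alphabet and $\Gamma\supseteq\Sigma$ a working alphabet.
A \emph{tape} is a word $\lend w\rend$, where $w\in\Gamma^*$ and $\lend,\rend\notin\Gamma$ are the \emph{sentinels}.

\begin{defi}[restarting automaton]
An \emph{RRWW-automaton with a window of size $k$} has a finite control and a window that covers $k$ consecutive symbols of the tape, or possibly fewer when it contains~$\rend$.
On input $x\in\Sigma^*$, it starts in its initial state at the left end of $\lend x\rend$.
Depending on its state and on the contents $u$ of the window, it may
\begin{enumerate}
\item change state and move the window one position to the right, if $u\neq\rend$;
\item change state, replace $u$ by a shorter word $v$ that preserves the sentinels, and move the window past~$v$ (onto $\rend$ if $v$ ends with it);
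\item \emph{restart}, that is, return to the left end and to the initial state; or
\item accept.
\end{enumerate}
It rejects when no step is possible.
Rewrite steps and restarts alternate, beginning with a rewrite step.
An input is accepted if some computation on it accepts.
The automaton is an \emph{RWW-automaton} if it restarts immediately after each rewrite step.
It is \emph{deterministic} if at most one step is possible in each situation.
\end{defi}

We denote the corresponding language classes by $\RRWW(k)$, $\RWW(k)$, $\dRRWW(k)$ and $\dRWW(k)$.
We omit $k$ to denote the union over all window sizes.
For each of these models $\mathsf X$, the problem is the following.

\begin{center}
\fbox{\begin{minipage}{.92\linewidth}
\textbf{Window hierarchy problem.}
Is there a size $k$ such that $\mathsf X(k)=\mathsf X$?
\end{minipage}}
\end{center}

\begin{defi}[Church--Rosser language~\cite{MNO88}]
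A language $L\subseteq\Sigma^*$ is \emph{Church--Rosser} if there are a finite, confluent and length-reducing string-rewriting system over an alphabet $\Delta\supseteq\Sigma$, irreducible words $t_1,t_2\in(\Delta\setminus\Sigma)^*$ and an irreducible letter $Y\in\Delta\setminus\Sigma$ such that, for all $x\in\Sigma^*$, we have $x\in L$ iff $t_1xt_2\to^*Y$.
We say that the system \emph{defines}~$L$.
\end{defi}

Writing $\CRL$ for this class, Niemann and Otto~\cite{NO00,NO03} proved that
\begin{equation}\label{eq:crl}
\dRWW=\dRRWW=\CRL.
\end{equation}

We prove our lower bound for a model that covers both automata and rewriting systems.

\begin{defi}[reducer]
A \emph{$K$-reducer} over an alphabet $\Delta\supseteq\Sigma$ consists of
\begin{enumerate}
\item two words $t_1,t_2\in\Delta^*$;
\item finitely many rules $u\to v$ with $|v|<|u|\leq K$, and pairwise disjoint regular languages $T_{u\to v}\subseteq\Delta^*u$, whose elements are called \emph{triggers};
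\item two disjoint regular languages of \emph{accepting} and \emph{rejecting} words. These words are called \emph{final}, and every word with no trigger as a prefix must be final.
\end{enumerate}
The computation on $x$ is the sequence $w_0,w_1,\dots$ that starts with $w_0=t_1xt_2$ and stops at the first final word, which gives the answer.
If $w_s$ is not final, let its shortest trigger prefix belong to $T_{u\to v}$.
\emph{Step $s$} produces $w_{s+1}$ by replacing the suffix $u$ of this prefix by~$v$.
This occurrence of $u$ is the \emph{window} of the step.
\end{defi}

\begin{lem}[generality of reducers]\label{lem:reducer}
A language is recognized by a $K$-reducer if it belongs to $\dRRWW(K)$, or if it is a Church--Rosser language defined by a system whose left-hand sides have length at most~$K$.
\end{lem}

\begin{proof}
For an automaton, let $t_1=\lend$ and $t_2=\rend$.
Put a word $\pi$ in $T_{u\to v}$ if, on tapes beginning with~$\pi$, the first rewrite step replaces the suffix $u$ of $\pi$ by~$v$.
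Up to that step the automaton has seen only $\pi$ and has acted as a finite automaton.
These languages are therefore regular, and they are disjoint by determinism.
A tape is accepting or rejecting if the automaton gives that answer on it before any restart, which is again a regular condition.
Words that are not tapes are rejecting.

For a rewriting system, the triggers are the words that end with a left-hand side, ties being broken by a fixed order on the rules.
The word $Y$ is accepting, and all other irreducible words are rejecting.
The answer is correct by confluence.
\end{proof}

\section{A family of Church--Rosser languages}\label{sec:family}

Fix $K\geq2$.
In this section we define a language $L_K\in\dRWW(K+1)$.

The inputs of interest have a \emph{payload} in the middle and a number of \emph{stages} on both sides.
Each stage holds a \emph{key} between two other words, and the key is to be compared with one of them.
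The outcome of the previous stage, which lies on the other side of the payload, says which one.
Each time control crosses the payload from right to left, every $K$-th letter of the payload is dropped.

For $w=c_1\cdots c_N\in\{0,1\}^N$, let $\widehat w=\pad c_1\pad c_2\cdots\pad c_N$, where $\pad$ is a padding letter.
For $z\in\{\la,\lb\}^*$ of length divisible by~$K$, let $\dec(z)$ be obtained by deleting every $K$-th letter of~$z$.

\begin{defi}[well-formed input]\label{def:wellformed}
Let $r\geq1$, and let $N$ be a positive multiple of~$K^r$.
A \emph{well-formed input} is a word
\[
S_{2r}^R\cdots S_4^R\,S_2^R\;\;W_I\;z\;\;\pad\pad S_1\;\pad\pad S_3\cdots\pad\pad S_{2r-1}\;\;\fin\,y,
\qquad\text{where}\quad
S_i=\widehat{\alpha_i}\,\#\,\widehat{u_i}\,\#\,\widehat{\beta_i}\,\#.
\]
Here $W_I$, $\#$ and $\fin$ are letters, $\alpha_i,u_i,\beta_i\in\{0,1\}^N$, and $z,y\in\{\la,\lb\}^*$ satisfy $|z|=3N$ and $|y|=|\dec^r(z)|$.
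We call $z$ the \emph{payload} and $u_i$ the \emph{key} of stage~$i$.
Stage $i$ is \emph{matched} if $\alpha_i=u_i^R$.
\end{defi}

We now describe an automaton $M_K$ by a list of rules.
The letters $I$ and $O$ stand for the modes ``compare the key with the inner word $\alpha_i$'' and ``compare it with the outer word $\beta_i$''.
Below, $c,c'\in\{0,1\}$, $e\in\{\top,\bot\}$, $X\in\{C,C'\}$ and $\mu,\nu\in\{I,O\}$.
A stage on the right is processed by the rules
\[
\begin{array}{llll}
I\pad c\to cI, & I\#\to C_\top,\\[2pt]
O\pad c\to O, & O\#\to O', & O'\pad c\to cO', & O'\#\to C'_\top,\\[2pt]
X_e\pad\to X_e, & c\,X_e\,c'\to X_{e\wedge(c=c')},\\[2pt]
C_e\#\to D_e, & D_e\pad c\to D_e, & D_\top\#\to H_I, & D_\bot\#\to H_O,
\end{array}
\]
and the automaton accepts on seeing $C'_\top\#$.
A stage on the left is processed by the mirror images of these rules and of this acceptance condition.
The mirror images use barred copies of $I,O,O',C_e,C'_e,D_e$, and they produce $W_\mu$ in place of~$H_\mu$.
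The two sides are connected by the rules
\begin{align}
z_1\cdots z_K\,H_\mu&\to H_\mu\,z_1\cdots z_{K-1} &&\text{for }z_1,\dots,z_K\in\{\la,\lb\},\label{rule:pass}\\
W_\nu H_\mu&\to\bar\mu,\label{rule:left}\\
\pad\pad&\to\mu &&\text{directly after a factor in }W_\mu\{\la,\lb\}^+,\label{rule:right}\\
z_1\,\fin\,z_1&\to\fin &&\text{for }z_1\in\{\la,\lb\},\text{ directly after a factor in }W_O\{\la,\lb\}^*.\label{rule:final}
\end{align}
The automaton also accepts on seeing $W_O\fin$.

At each position of its scan, $M_K$ tests whether an applicable left-hand side or an accepting factor starts at the first symbol of the window.
If so, it applies the rule and restarts, or accepts.
If it finds none on the whole tape, it rejects.
None of these patterns is a prefix of another, they have length at most $K+1$, and the side conditions are regular properties of the prefix already read.
Hence $M_K$ is a deterministic RWW-automaton with a window of size $K+1$.
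We let $L_K$ be its language over the input alphabet $\{0,1,\la,\lb,\pad,\#,\fin,W_I\}$.

\begin{exa}
A matched stage with key $10$ is processed in mode $I$ as follows:
\[
I\,\widehat{01}\#\widehat{10}\#\widehat{\beta}\#
\;\to^*\;01\,C_\top\,\widehat{10}\#\widehat\beta\#
\;\to^*\;C_\top\#\widehat\beta\#
\;\to^*\;H_I.
\]
For $K=3$, the outcome then crosses the payload $\mathtt{abbbab}$ in this way:
\[
W_I\,\mathtt{abbbab}\,H_I\;\to\;W_I\,\mathtt{abb}\,H_I\,\mathtt{ba}\;\to\;W_IH_I\,\mathtt{abba}\;\to\;\bar I\,\mathtt{abba}.
\]
\end{exa}

\begin{lem}[membership of well-formed inputs]\label{lem:membership}
A well-formed input whose stages are all matched is not in~$L_K$.
Otherwise, let $i$ be its first unmatched stage.
If $i<2r$, the input is in $L_K$ iff $\beta_{i+1}=u_{i+1}^R$.
If $i=2r$, it is in $L_K$ iff $y=\dec^r(z)^R$.
\end{lem}

\begin{proof}
On each tape of the computation, at most one rule or acceptance condition applies.
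Rule~\eqref{rule:right} starts stage~$1$ in mode~$I$.
In mode $I$, a stage is erased, and the next mode is $I$ if the stage was matched and $O$ otherwise.
In mode $O$, the computation halts within the stage, and it accepts iff the outer word is the reversal of the key.

When an odd stage has been erased, rule~\eqref{rule:pass} applies $\dec$ to the payload, and rule~\eqref{rule:left} starts the next stage.
When an even stage other than the last has been erased, rule~\eqref{rule:right} starts the next one.
When stage $2r$ has been erased, the tape is $\lend W_\mu\dec^r(z)\,\fin\,y\rend$.
By rule~\eqref{rule:final}, it leads to acceptance iff $\mu=O$ and $y=\dec^r(z)^R$.
\end{proof}

\section{Operations on computations}\label{sec:operations}

Fix a $K$-reducer over $\Delta$, and let $T$ be its set of triggers.
Fix a morphism $h$ from $\Delta^*$ to a finite monoid that recognizes each $T_{u\to v}$, the language $T\Delta^*$, and the sets of accepting and of rejecting words.

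We consider a computation $w_0,\dots,w_t$ up to some time~$t$, where $w_t$ need not be final, and we let $n=|w_0|\geq2$.
To treat the ends of words uniformly, we add to each $w_s$ a dummy occurrence at either end.
These occurrences spell the empty word and never belong to a window.
In $w_0$, they have positions $0$ and $n+1$.

\subsection{Threads}

\begin{defi}[thread and trace]
A \emph{thread} $\xi$ selects an occurrence $\xi_s$ in each $w_s$, for $0\leq s\leq t$.
If $\xi_s$ is outside the window of step~$s$, then $\xi_{s+1}$ is the same occurrence.
Otherwise $\xi_{s+1}$ is one of the occurrences written by that step.

Write $w_s=\ell_s\,\xi_s\,\varrho_s$.
Step $s$ is \emph{left}, \emph{right} or \emph{central} for $\xi$ according as its window lies in $\ell_s$, lies in $\varrho_s$, or contains $\xi_s$.
A \emph{phase} is a single central step, a maximal sequence of consecutive left steps, or a maximal sequence of consecutive right steps.

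The \emph{trace} of $\xi$ lists the kinds of its phases in order.
It records the triple formed by $h(\ell_s)$, the letter at $\xi_s$ and $h(\varrho_s)$ at the beginning of each phase and at time~$t$.
For each central step, it also records the rule $u\to v$ and the places of $\xi_s$ in $u$ and of $\xi_{s+1}$ in~$v$.
\end{defi}

A step does not change the prefix to the left of its window, and no prefix of that prefix is a trigger.
Consequently,
\begin{equation}\label{eq:local}
\parbox{.85\linewidth}{a right step is never directly followed by a left step, and each window starts at most $K-1$ positions to the left of the previous one.}
\end{equation}

We now single out threads with few central steps.
Give weight $1$ to each letter occurrence in~$w_0$.
When a step replaces $u$ by $v\neq\varepsilon$, share the total weight of $u$ equally among the occurrences of~$v$.
Their common \emph{parent} is the leftmost occurrence of least weight in~$u$.
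An occurrence outside the window is its own parent.
The ancestors of an occurrence of $w_t$ form its \emph{canonical thread}, and the position of this thread in $w_0$ is the \emph{origin} of the occurrence.
Canonical threads never cross, so origins are non-decreasing from left to right.

\begin{lem}[length of canonical threads]\label{lem:short}
A canonical thread has at most $d=\log_{K/(K-1)}n$ central steps.
Over all computations with $|w_0|=n$, canonical threads have $n^{O(1)}$ distinct traces.
\end{lem}

\begin{proof}
A central step multiplies the weight along the thread by at least $|u|/|v|\geq K/(K-1)$, and no weight exceeds~$n$.
By~\eqref{eq:local}, there are then at most $3d+2$ phases.
Each of them is described by an element of a fixed finite set.
\end{proof}

A position of $w_0$ is \emph{alive} at time $t$ if it is the origin of an occurrence in~$w_t$.
A \emph{gap} at time $t$ is the open interval between two consecutive alive positions.
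At time $0$, all gaps are empty.
A dead position stays dead, and a position can die only in a step whose window contains an occurrence with that origin.
In particular, at most $K$ positions die in one step.

\subsection{Splicing and exchange}

\begin{lem}[splicing along a thread]\label{lem:splice}
Let $w_s=\ell_s\xi_s\varrho_s$ for $s\leq t$, and $w'_s=\ell'_s\xi'_s\varrho'_s$ for $s\leq t'$, be two computations with threads $\xi$ and $\xi'$ that have the same trace.
Then the computation from $\ell_0\xi_0\varrho'_0$ reaches $\ell_t\xi_t\varrho'_{t'}$.
Moreover, each thread of the first computation that is never to the right of~$\xi$, and each thread of the second that is never to the left of~$\xi'$, induces a thread of the new computation with an unchanged trace.
\end{lem}

\begin{proof}
The new computation takes its left phases from the first computation and its right phases from the second.
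The values of $h$ in the trace ensure that it selects the same steps and does not stop early.
The full proof is in Appendix~\ref{app:splice}.
\end{proof}

\begin{defi}[strip]
A \emph{strip} at time $t$ is a pair of threads up to time $t$, the first of which is always strictly to the left of the second.
If they start at positions $p$ and~$q$, the \emph{support} of the strip is the open interval $(p,q)$.
Its \emph{content} is the factor of $w_t$ strictly between the threads.
Its \emph{signature} consists of $p$, $q$ and the two traces.

If $p<q$ are alive at time~$t$, the \emph{canonical strip} on $(p,q)$ consists of the canonical threads of the last occurrence with origin $p$ and of the first occurrence with origin~$q$.
\end{defi}

The canonical strip on a gap has empty content.
We say that two strips at the same time are \emph{apart} if the right thread of one is never to the right of the left thread of the other.
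Canonical strips on $(p,q)$ and $(p',q')$ are apart whenever $q\leq p'$.

\begin{lem}[exchange of strips]\label{lem:exchange}
Let $|w_0|=|w'_0|$.
Let $\sigma$ be a strip at time $t$ in the computation from~$w_0$, and let $\sigma'$ be a strip with the same signature in the computation from~$w'_0$.
Obtain $w''_0$ from $w_0$ by replacing the letters in the support by those of~$w'_0$.
Then:
\begin{enumerate}
\item the computation from $w''_0$ reaches the word obtained from $w_t$ by replacing the content of $\sigma$ by that of~$\sigma'$;
\item this word has the same image under $h$ as~$w_t$;
\item each strip at time $t$ that is apart from $\sigma$ induces a strip of the new computation with the same signature and content.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=(\xi,\zeta)$ and $\sigma'=(\xi',\zeta')$.
First splice along $\xi$ and $\xi'$, taking the left part from $w_0$ and the right part from $w'_0$.
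In the result, $\zeta'$ induces a thread with the same trace as~$\zeta$.
Splice again along these two threads, taking the right part from~$w_0$.
Items 1 and~3 follow from Lemma~\ref{lem:splice}.
Item~2 follows from the last triple in the trace of~$\zeta$.
\end{proof}

\subsection{Crossing a strip}

The next lemma is where the exact value of $K$ matters.
Let
\[
\eta=\frac{K-2}{K-1}.
\]

\begin{lem}[cost of a right-to-left crossing]\label{lem:cross}
Consider a canonical strip at time~$t$, and let $m_s$ be the number of occurrences strictly between its threads in~$w_s$.
\begin{enumerate}
\item If $s\leq s'\leq t$, then $m_{s'}\leq m_s+2dK$.
\item Let $s<s'<t$. If the window of step $s$ contains an occurrence to the right of both threads, and the window of step $s'$ contains one to the left of both, then $m_{s'+1}\leq\eta\,m_s+2d(K+1)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
At most $2d$ steps are central for one of the two threads, and each of them increases the count by at most~$K$.
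An \emph{inner} step, whose window lies strictly between the threads, decreases the count by at least~$1$.
The other steps leave it unchanged.
This proves item~1.

For item~2, let $f_j$ be the number of occurrences of $w_j$ that lie between the threads and to the left of the window of step~$j$.
Then $f_s\geq m_s-K$ and $f_{s'}=0$.
By~\eqref{eq:local}, we have $f_{j+1}\geq f_j-(K-1)$.
If step $j+1$ is right for both threads, then $f_{j+1}=m_{j+1}\geq f_j$.
If it is left for both, then step $j$ is not right for the left thread, so $f_j=0$.
Thus $f_{j+1}<f_j$ only if step $j+1$ is inner or central.
Among steps $s+1,\dots,s'$, at least
\[
\frac{m_s-K}{K-1}-2d\;\geq\;\frac{m_s}{K-1}-2-2d
\]
are therefore inner.
Subtracting this number from $m_s+2dK$ gives the bound.
\end{proof}

\section{Strictness of the deterministic hierarchies}\label{sec:strict}

Suppose, for a contradiction, that the $K$-reducer of Section~\ref{sec:operations} recognizes~$L_K$.
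Let $\theta=(K-1)/K$ be the fraction of the payload that $M_K$ keeps at each crossing.
Since $\eta<\theta$, we can fix $r\geq2$ such that
\begin{equation}\label{eq:r}
3\,\eta^{r-1}<\frac{\theta^r}{2\log_2|\Delta|}.
\end{equation}
We consider well-formed inputs with this value of $r$ and with $N$ a sufficiently large multiple of~$K^r$.
Their initial words have a common length $n=O(N)$.
Put
\[
\lambda=\lceil\sqrt N\rceil
\qquad\text{and}\qquad
\overline m=\Bigl\lfloor\frac{\theta^rN}{2\log_2|\Delta|}\Bigr\rfloor.
\]

\subsection{A generic input}

A \emph{reference input} is a well-formed input with $\alpha_i=\beta_i=u_i^R$ for all $i$, and with $y=\dec^r(z)^R$.
Reference inputs are rejected, by Lemma~\ref{lem:membership}.
Each is determined by $(2r+3)N$ binary \emph{coordinates}, namely the letters of its keys and of its payload.
We identify a coordinate with its position in the key or in the payload.

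A \emph{description} is a pair of a signature and an element $\omega\in\Delta^*\cup\{\ast\}$.
An input \emph{exhibits} it if, at some time, its computation has a canonical strip with this signature and, unless $\omega=\ast$, with content~$\omega$.
A \emph{test} is a pair $(J,\mathcal D)$ of a set of coordinates and a description, of one of two forms:
\begin{enumerate}
\item $J$ consists of $\lambda$ consecutive coordinates of one key, and $\omega\in\{\varepsilon,\ast\}$;
\item $J$ consists of the coordinates that $\dec^r$ keeps in the first, the middle or the last third of the payload, and $\omega$ is a word of length at most~$\overline m$.
\end{enumerate}
In the second form $|J|=\theta^rN$, because $K^r$ divides~$N$.

\begin{lem}[existence of a generic input]\label{lem:generic}
For $N$ large enough, there is a reference input $x$ with the following property.
For every test $(J,\mathcal D)$ such that $x$ exhibits~$\mathcal D$, some reference input $x'\neq x$ exhibits $\mathcal D$ and agrees with $x$ on all coordinates outside~$J$.
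\end{lem}

\begin{proof}
Fix a test, and group the reference inputs according to their coordinates outside~$J$.
Each group has $2^{|J|}$ members, at most one of which violates the property for this test.
By Lemma~\ref{lem:short}, canonical strips have $n^{O(1)}$ signatures.
There are at most $|\Delta|\,2^{\theta^rN/2}$ words of length at most~$\overline m$.
The fraction of reference inputs that violate the property for some test is therefore at most
\[
n^{O(1)}\bigl(2^{-\lambda}+2^{\theta^rN/2}\cdot2^{-\theta^rN}\bigr),
\]
which tends to $0$ as $N$ grows.
\end{proof}

Fix such an input~$x$.
From now on, times, gaps and canonical strips refer to its computation.

Suppose that a canonical strip $\sigma$ witnesses the description of a test $(J,\mathcal D)$, and that its support contains~$J$.
We can then apply Lemma~\ref{lem:exchange} with the input $x'$ given by Lemma~\ref{lem:generic}.
We call this operation \emph{altering $J$ through~$\sigma$}.
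The result is a well-formed input in which the key or payload containing $J$ has been replaced by that of~$x'$.
The only other words that may change are those derived from it, namely $\alpha_i,\beta_i$ for the key $u_i$, and $y$ for the payload.
Such a word is unchanged if it does not meet the support.
By item~3 of Lemma~\ref{lem:exchange}, two alterations through strips that are apart can be applied one after the other.

\subsection{Order of the stages}

We also write $\widehat{u_i}$ for the interval of $2N$ positions occupied by the padded key of stage~$i$.
Let $\tau_i\geq1$ be the first time at which some gap contains at least $2\lambda$ positions of $\widehat{u_i}$, with $\tau_i=\infty$ if there is no such time.

A gap is the union of at most $K+1$ gaps of the previous time and at most $K$ further positions.
Hence, at every time $t\leq\tau_i$, each gap contains at most
\[
G=2\lambda(K+1)+K
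\]
positions of~$\widehat{u_i}$.
We take $N$ so large that $2N\geq2(G+1)+2\lambda$.
At every time $t\leq\tau_i$, there are then two alive positions in $\widehat{u_i}$ with $\lambda$ consecutive coordinates of $u_i$ between them.
We may alter these coordinates through the canonical strip between the two positions, with $\omega=\ast$.
We call this \emph{spoiling key $i$ at time~$t$}.

Spoiling changes $u_i$ and no other word, so the resulting input belongs to $L_K$ by Lemma~\ref{lem:membership}.
Since the two ends of the strip used are alive, this strip is apart from the canonical strip on any gap that is not contained in~$\widehat{u_i}$.

\begin{lem}[order of the stages]\label{lem:order}
We have $\tau_1<\tau_2<\dots<\tau_{2r}<\infty$.
\end{lem}

\begin{proof}
If $\tau_i=\infty$, spoil key $i$ at the last time of the computation.
By item~2 of Lemma~\ref{lem:exchange}, the new input reaches a rejecting word, although it belongs to~$L_K$.
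Hence all $\tau_i$ are finite.

Suppose now that $t=\tau_{i+1}\leq\tau_i$.
At time $t$, some gap $g$ contains at least $2\lambda$ and at most $G$ positions of $\widehat{u_{i+1}}$.
It thus contains a set $J$ of $\lambda$ consecutive coordinates of that key, but it does not contain the whole padded key.
Since $g$ is an interval, it is disjoint from $\alpha_{i+1}$ or from $\beta_{i+1}$.
Let $\sigma$ be the canonical strip on~$g$.
Altering $J$ through $\sigma$, with $\omega=\varepsilon$, does not change the word reached, and so it does not change the answer of the reducer.

If $g$ is disjoint from $\alpha_{i+1}$, apply this alteration to~$x$.
Stage $i+1$ becomes the first unmatched stage, and nothing outside this stage changes.
The result is in $L_K$ while $x$ is not, a contradiction.

If $g$ is disjoint from $\beta_{i+1}$, first spoil key $i$ at time~$t$, which gives an input $x_1\in L_K$.
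Then alter $J$ through~$\sigma$, which gives an input $x_2$ with the same answer as~$x_1$.
In $x_2$, the first unmatched stage is $i$, and $\beta_{i+1}$ is no longer the reversal of the key of stage $i+1$.
Hence $x_2\notin L_K$, again a contradiction.
\end{proof}

\subsection{Loss of the payload}

\begin{prop}\label{prop:lower}
No $K$-reducer recognizes~$L_K$.
\end{prop}

\begin{proof}
We continue with the reducer and the input $x$ above, and let $t=\tau_{2r-1}$.
Key $2r$ can be spoiled at time $t$, by Lemma~\ref{lem:order}.
We first find a canonical strip $\sigma$ at time $t$ such that
\begin{enumerate}
\item its support contains one of the three thirds of the payload and is disjoint from~$y$;
\item it is apart from the strip used to spoil key~$2r$;
\item its content has length at most~$\overline m$.
\end{enumerate}

Suppose that the first or the last third of the payload has no alive position.
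Take for $\sigma$ the canonical strip on the gap containing that third.
Its content is empty, and condition~2 holds.
The interval $\widehat{u_{2r-1}}$ lies between the payload and $y$ and contains an alive position, so the gap is disjoint from~$y$.

Otherwise, take alive positions $p$ in the first third and $q$ in the last third, and let $\sigma$ be the canonical strip on $(p,q)$.
Conditions 1 and~2 hold.
By the definition of~$\tau_i$, a position of $\widehat{u_i}$ dies in step $\tau_i-1$.
The window of this step therefore contains an occurrence with origin in $\widehat{u_i}$.
For $i\leq 2r-1$, this occurrence is to the right of both threads of $\sigma$ if $i$ is odd, and to the left of both if $i$ is even.
For $j=1,\dots,r-1$, apply item~2 of Lemma~\ref{lem:cross} to the steps $\tau_{2j-1}-1$ and $\tau_{2j}-1$.
By Lemma~\ref{lem:order}, these $r-1$ periods follow one another and end before~$t$.
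Apply item~1 to the remaining periods.
Since $m_0<3N$, we obtain
\[
m_t\leq3N\eta^{r-1}+O(\log N).
\]
By~\eqref{eq:r}, this is at most $\overline m$ for large~$N$, which is condition~3.

Now spoil key $2r$ at time~$t$, obtaining an input $x_1\in L_K$.
Let $J$ be the set of coordinates kept by $\dec^r$ in a third of the payload contained in the support of~$\sigma$.
Alter $J$ through~$\sigma$, taking for $\omega$ the content of~$\sigma$, and call the result~$x_2$.
The computations on $x_1$ and $x_2$ reach the same word, so $x_2$ is accepted.
However, the first unmatched stage of $x_2$ is $2r$, and $\dec^r(z)$ has changed while $y$ has not.
By Lemma~\ref{lem:membership}, $x_2\notin L_K$, a contradiction.
\end{proof}

Combining Proposition~\ref{prop:lower} with Lemma~\ref{lem:reducer} gives our main result.

\begin{thm}\label{thm:det}
For every $K\geq2$, the language $L_K$ belongs to $\dRWW(K+1)$ and not to $\dRRWW(K)$.
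In particular,
\[
\dRWW(K)\subsetneq\dRWW(K+1)
\quad\text{and}\quad
\dRRWW(K)\subsetneq\dRRWW(K+1).
\]
\end{thm}

\begin{cor}\label{cor:crl}
For every $K\geq2$, there is a Church--Rosser language such that every confluent length-reducing system defining it, over any alphabet, has a left-hand side of length greater than~$K$.
\end{cor}

\begin{proof}
The language $L_K$ is Church--Rosser by~\eqref{eq:crl}.
Apply Lemma~\ref{lem:reducer} and Proposition~\ref{prop:lower}.
\end{proof}

\section{Window size and nondeterminism}\label{sec:nondet}

A nondeterministic automaton can guess information that lies to its right, so the obstacle of Lemma~\ref{lem:cross} disappears.
In this section, we simulate an arbitrary RWW-automaton with a window of size three, using exactly one rewrite step per deleted letter.

We use the standard description of RWW-automata by \emph{meta-instructions} (see~\cite[Section~2.1]{Schluter11}).
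An automaton $M$ with a window of size $k$ is given by a regular set $F$ of accepting tapes and by finitely many instructions $(E,u\to v)$.
Here $E\subseteq\lend\Gamma^*$ is regular, $u\in\Gamma^+\cup\Gamma^+\rend$, $|v|<|u|\leq k$, and $v$ preserves the sentinel.
The instruction transforms a tape $\pi u\pi'$ into $\pi v\pi'$ when $\pi\in E$.
An input $x$ is accepted if a tape in $F$ can be reached from $\lend x\rend$.
Conversely, every such description is realized by an RWW-automaton with a window of size~$k$.

We assume that $k\geq2$, and we make two normalizations.
First, as in~\cite[Lemma~4]{Schluter11}, we assume that $|v|=|u|-1$ in every instruction.
To obtain this, pad each $v$ on the left with a new blank letter, and add an instruction that deletes a blank anywhere.
The blanks can be deleted at once, and ignoring them turns any new computation into an old one, so the language is unchanged.
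Second, we add to $F$ the finitely many tapes with fewer than $2k$ letters between the sentinels from which $M$ accepts.

\subsection{Segmented runs}

\begin{defi}[segmented run]
A \emph{segmented tape} is a sequence of \emph{ordinary cells} followed by one \emph{end cell}.
Each cell holds a possibly empty word, and $\lend$ followed by all these words is a tape of~$M$.
On input~$x$, each cell initially holds one symbol of $x\rend$.

A \emph{move} of \emph{reach} $\ell\geq0$ replaces two consecutive ordinary cells by one new cell, and assigns new words to the next $\ell$ cells.
These $\ell$ cells keep their identity, and we say that they are \emph{touched}.
For some instruction $(E,u\to v)$ and some words $\alpha$ and~$\beta$, the following must hold:
\begin{enumerate}
\item before the move, the two merged cells and the touched cells spell $\alpha u\beta$;
\item after the move, the new cell and the touched cells spell $\alpha v\beta$;
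\item $\lend\pi\alpha\in E$, where $\pi$ is spelled by the cells to the left of the merged ones.
\end{enumerate}
A \emph{segmented run} is a sequence of moves from an initial segmented tape.
It is \emph{accepting} if it ends with a tape in~$F$.
It is \emph{$B$-bounded} if all words in cells have length at most~$B$, all moves have reach at most~$B$, and each cell is touched at most $B$ times during its existence.
\end{defi}

Each move performs one step of~$M$.
Hence every input with an accepting segmented run belongs to $L(M)$.

\begin{lem}[simulation of bounded runs]\label{lem:simulate}
For every $B\geq1$, the set of inputs that have a $B$-bounded accepting segmented run belongs to $\RWW(3)$.
\end{lem}

\begin{proof}
The simulating automaton $M'$ uses one symbol for each ordinary cell, and its right sentinel for the end cell.
It does not rewrite the touched cells.
Instead, it leaves a message for them.

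\emph{Encoding.}
A \emph{message} is a non-empty sequence of at most $B$ pairs of words of length at most~$B$.
Its $j$-th pair gives the expected word and the new word for the $j$-th cell that it reaches.
The auxiliary symbols of $M'$ are the triples $(w,j,\Lambda)$, where $|w|\leq B$, $0\leq j\leq B$, and $\Lambda$ is a list of at most $B$ messages.
An input letter or right sentinel $c$ is read as $(c,0,\emptyset)$, where $\emptyset$ is the empty list.

\emph{Decoding.}
A tape of $M'$ is decoded from left to right.
Each cell receives a list of messages, its \emph{inbox}, which is empty for the first cell.
A cell $(w,j,\Lambda)$ starts with the word $w$ and the \emph{outbox}~$\Lambda$.
It skips the first $j$ messages of its inbox and processes the others in order.
To process a message with first pair $(w',w'')$, it checks that its current word is $w'$ and replaces this word by~$w''$.
It then appends the rest of the message, if non-empty, to its outbox.
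The final outbox is the inbox of the next cell.

Decoding \emph{fails} if a check fails, if a list gets more than $B$ messages, or if the outbox of the end cell is non-empty.
Only finitely many lists are possible.
A finite automaton can therefore decode the tape while running automata for $F$ and for the languages $E$ on the decoded words.

\emph{Steps.}
The automaton $M'$ selects two consecutive ordinary cells, with numbers $i$ and $i+1$, such that decoding succeeds up to and including cell $i+1$.
It guesses a word $w$ and a sequence $\mu$ that is empty or a message.
It checks that these describe a move, with $w$ in the new cell, \emph{assuming} that the following cells hold the words expected by~$\mu$.
It then does the following.
\begin{itemize}
\item It replaces the two symbols by $(w,0,\Lambda')$, where $\Lambda'$ is the outbox of cell $i+1$, extended by $\mu$ if $\mu$ is non-empty. The step is allowed only if this triple is an auxiliary symbol.
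\item If $i>1$, it also replaces the symbol of cell $i-1$ by $(\tilde w,j,\emptyset)$, where $\tilde w$ is the decoded word of that cell and $j$ is the length of its inbox.
\end{itemize}
This is a length-reducing rewriting of at most three symbols under a regular condition on the left.
Finally, $M'$ may accept whenever its whole tape decodes successfully to a tape in~$F$.

\emph{Correctness.}
After a step, the cells to the left of the new cell have the same inboxes and decoded words as before.
The new cell has an empty inbox and decodes to~$w$.
Further right, decoding proceeds as before, except that each of the next $|\mu|$ cells receives one more message at the end of its inbox, namely the remaining part of~$\mu$.
By induction on the number of steps, every cell $(w,j,\Lambda)$ reached by the decoding has at least $j$ messages in its inbox.
Thus the additional message is never skipped, and it is processed after all the earlier ones.

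It follows that, if decoding fails before a step, it still fails after it.
Suppose instead that it succeeds before the step.
Then it succeeds afterwards iff the next $|\mu|$ cells exist, hold the expected words, and do not exceed the bound on their inboxes.
In that case, the decoded segmented tape undergoes exactly the guessed move.
Moreover, the length of the inbox of a cell is the number of times that this cell has been touched.
Hence the accepting computations of $M'$ decode to $B$-bounded accepting segmented runs, and every such run is obtained in this way.
\end{proof}

\subsection{Collapse of the hierarchy}

It remains to choose the moves so that no cell is touched too often.

\begin{lem}[existence of bounded runs]\label{lem:schedule}
Every input in $L(M)$ has a $(15k+2)$-bounded accepting segmented run.
\end{lem}

\begin{proof}
We group the cells into blocks of length $O(k)$, and store the letters of a block in its last cell.
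A step of $M$ can then be carried out by merging any two consecutive cells of the block concerned.
We choose these pairs so that they sweep through the block, which replaces every cell after $O(k)$ steps in its block.
A block may also need the first letters of its right neighbour, and it keeps them until that neighbour needs them again.
The full proof is in Appendix~\ref{app:schedule}.
\end{proof}

Lemmas~\ref{lem:simulate} and~\ref{lem:schedule} are both effective, and together they give the following.

\begin{thm}\label{thm:nondet}
From every RWW-automaton, one can construct an equivalent RWW-automaton with a window of size three.
Hence $\RWW=\RWW(3)$.
\end{thm}

Whether $\RWW=\RRWW$ is a long-standing question about restarting automata (see~\cite{Schluter11}).
Since $\RRWW=\RRWW(2)$ by~\cite[Theorem~7]{Schluter11}, it can now be stated with fixed windows on both sides.

\begin{cor}
We have $\RWW=\RRWW$ iff $\RRWW(2)\subseteq\RWW(3)$.
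\end{cor}

\begin{rem}
By~\eqref{eq:crl} and Theorem~\ref{thm:nondet}, every Church--Rosser language belongs to $\RWW(3)$.
By Theorem~\ref{thm:det}, removing the nondeterminism from such an automaton may require an arbitrarily large window.
\end{rem}

\section{Conclusion and perspectives}\label{sec:conclusion}

Together with Schluter's theorem, our results settle the window hierarchy problem for the four basic models with auxiliary symbols.
The two deterministic hierarchies are infinite, and the two nondeterministic ones collapse.

The exact level of the collapse remains open for RWW-automata: is $\RWW(2)=\RWW(3)$?
Our simulation uses the third cell of the window to clear the outbox of the preceding cell, and it does not apply to windows of size two.

In the deterministic case, we do not know whether $\dRWW(K)$ and $\dRRWW(K)$ coincide for a given $K\geq3$.
It would also be interesting to relate the least window size of a Church--Rosser language more precisely to the least rule length of a system defining it.

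\appendix

\section{Proof of Lemma~\ref{lem:splice}}\label{app:splice}

\begin{proof}
The two threads have the same sequence of phases.
We show by induction that, if corresponding phases begin at times $s$ and $s'$, then the new computation reaches $\ell_s\xi_s\varrho'_{s'}$, and likewise for $s=t$ and $s'=t'$.
This holds for $s=s'=0$.
At the beginning of each phase, equality of the traces gives
\[
h(\ell_s)=h(\ell'_{s'})\qquad\text{and}\qquad h(\varrho_s)=h(\varrho'_{s'}),
\]
and the two threads carry the same letter.
We distinguish three cases.

\emph{Left phase.}
Neither computation changes the letter on its thread or the word to the right of it.
Before each step of the phase in the first computation, the spliced word has the same image under $h$ as the current word of that computation.
It is therefore not final.
The shortest trigger lies within the left part, which the two words share.
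The new computation thus makes the same step as the first one.

\emph{Right phase.}
Neither computation changes the letter on its thread or the word to the left of it.
Before each step of the phase in the second computation, the spliced word has the same image as the current word $\ell'_{s'}\psi$ of that computation, so it is not final.
The word $\ell'_{s'}$ has no trigger as a prefix.
Neither has $\ell_s$, because $h$ recognizes $T\Delta^*$.
For every prefix $\pi$ of~$\psi$, the words $\ell_s\pi$ and $\ell'_{s'}\pi$ belong to the same languages $T_{u\to v}$.
The new computation thus applies the same rule as the second one, at the same place relative to the thread.

\emph{Central step.}
By the argument for right phases, the new computation applies the rule of the second computation, at the same relative place.
By equality of the traces, the first computation also applies this rule at this relative place, and both threads continue at the same place in its right-hand side.
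The result is $\ell_{s+1}\xi_{s+1}\varrho'_{s'+1}$.

This proves the first assertion.
Now let $\zeta$ be a thread of the first computation that is never to the right of~$\xi$.
In the new computation, the part of the word up to and including $\xi$ undergoes the same changes as in the first, so $\zeta$ induces a thread.
The sequence of steps differs only in that each right phase of $\xi$ is replaced by another non-empty sequence of right steps.
All these steps are right steps for $\zeta$ too.
Hence the phases of $\zeta$ have the same kinds as before, its central steps are the same, and none of its phases begins strictly inside a right phase of~$\xi$.
At all moments that are not strictly inside such a phase, the word to the right of $\xi$ has the same image under $h$ in the two computations.
The trace of $\zeta$ is therefore unchanged.

The same argument applies to a thread of the second computation that is never to the left of~$\xi'$, with left phases in place of right phases.
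\end{proof}

\section{Proof of Lemma~\ref{lem:schedule}}\label{app:schedule}

\begin{proof}
Fix an accepting computation of~$M$, stopped at its first tape in~$F$.
If it has no step, there is nothing to prove.
Otherwise, by our second normalization, each step is applied to a tape with at least $2k$ letters.
We perform one move per step, so the number of ordinary cells always equals the number of letters between the sentinels.

\medskip\noindent\textbf{Blocks.}
We partition the ordinary cells into consecutive \emph{blocks}, whose initial sizes lie in $[2k,4k)$.
The end cell forms an additional \emph{end block}.
The \emph{home word} of the block made of cells $i$ to $j$ is the factor formed by letters $i$ to $j$ of the current tape of~$M$.
The \emph{front} of an ordinary block other than the first consists of the first $k$ letters of its home word.
For the end block, both the home word and the front are~$\rend$.
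We maintain the following invariants between moves.
\begin{enumerate}
\item[(a)] Every ordinary block has size less than $4k$. Every ordinary block other than the first has size at least~$k$.
\item[(b)] Each block is \emph{raw} or \emph{packed}.
A raw block is an initial ordinary block whose cells have been neither touched nor merged.
In a packed block, the last cell holds the home word and the other cells are empty, with one exception.
A packed block may have \emph{lent} its front to a packed left neighbour.
The front is then stored at the end of the last cell of that neighbour instead.
\end{enumerate}
Initially all ordinary blocks are raw, the end block is packed, and nothing is lent.

\medskip\noindent\textbf{Choice of the moves.}
Consider a step of $M$ that rewrites a factor~$u$.
Let $X$ be the block whose home word contains the first letter of~$u$.
\begin{enumerate}
\item If $X$ is not the first block and has size~$k$, \emph{fuse} it with its left neighbour.
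The \emph{working block} $Y$ is the fused block in this case, and is $X$ otherwise.
Let $b<5k$ be the size of $Y$, and let $Z$ be its right neighbour.
\item If $Y$ is not the first block and $b<2k$, merge the cells of $Y$ numbered $2k-b+1$ and $2k-b+2$.
Otherwise, merge the first cell of $Y$ with the next cell.
\item If $b-1\geq4k$, \emph{split} what remains of $Y$ into a block of size $2k$ and a block of size $b-1-2k$.
\end{enumerate}
The case $b=1$ occurs only for the first block.
Then $Z$ is ordinary, since the tape has at least $2k$ letters.
In this case $Y$ disappears, and the new cell takes the place of the first cell of~$Z$.

These rules preserve~(a).
They determine all future blocks from the computation of $M$ alone, so we may use the future to decide what is lent.
Say that a working block \emph{uses} a border between blocks if this border is at one of its ends or in its interior.
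\begin{enumerate}
\item[4.] After the move, $Z$ and the blocks arising from $Y$ are packed, and nothing is lent between the two parts of a split.
The front of $Z$ is lent iff some later working block uses the left border of~$Z$, and the next such block lies entirely to the left of this border.
\item[5.] The move touches the cells of $Y$ to the right of the merged pair.
It also touches all cells of $Z$ that are not merged, unless the front of $Z$ is lent both before and after the move.
\end{enumerate}

\medskip\noindent\textbf{The moves are valid.}
By rule~4, applied to the earlier moves, no letter of the home word of $Y$ is lent to the left neighbour of $Y$ when the move begins.
We claim that all these letters are stored in the merged cells or to their right.
This is clear when the merged pair starts at the first cell of~$Y$.
Otherwise $Y$ is not the first block and $b<2k$.
Such a block is not raw, and by~(a) it is not the result of a fusion.
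It is therefore packed and has size $b\geq k+1$.
Its letters are in cell number $b\geq2k-b+2$, which proves the claim.

The factor $u$ starts in the home word of $Y$ and has length at most~$k$.
It thus lies within that home word followed by the front of~$Z$.
The step of $M$ shortens this concatenation by one letter, and the result is the new home word of $Y$ (before any split) followed by the first $k$ letters of the new home word of~$Z$, or by $\rend$ if $Z$ is the end block.
No other part of any home word changes.
If the front of $Z$ is lent before and after the move, all these letters are stored in $Y$ at both times, and the cells of $Z$ are unchanged.
Otherwise the move touches $Z$ as well, and any front lent to $Z$ stays at the end of its last cell.
In both cases, the arrangement prescribed by rule~4 is reached by a valid move, and (b) is preserved.

A cell holds fewer than $5k$ symbols, and a move has reach less than~$9k$.
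It remains to bound the number of times that a given cell $c$ is touched.
Call a move after the creation of $c$ an \emph{own move} of $c$ if $c$ belongs to its working block.

\medskip\noindent\textbf{Own moves.}
We first show the following property of the blocks between moves.
\begin{quote}
$(\star)$ If an ordinary block other than the first has size $b<2k$, then its first $2k-b$ cells were created, from left to right, by the last $2k-b$ moves made in this block.
\end{quote}
Initial blocks and blocks produced by a split have size at least~$2k$.
A block as in $(\star)$ therefore comes from a working block of size $b+1\leq2k$ that was not the first block.
By rule~2, that move created cell number $2k-b$ and left the earlier cells in place.
If $b+1=2k$, we are done.
Otherwise that working block was not the result of a fusion, and $(\star)$ follows by induction.

Let the \emph{index} of $c$ be its number within its block.
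The index can increase only when the block of $c$ has size $k$ and is fused with its left neighbour.
Apart from this case, an own move destroys $c$ or decreases its index, unless $c$ lies to the left of the merged pair.
In both exceptional cases, $c$ is among the first $2k-b$ cells of a block as in~$(\star)$, where $b\geq k$.
It has then had fewer than $k$ own moves.

Hence, after its first $k$ own moves, the index of $c$ never increases, and each further own move destroys $c$ or decreases its index.
The index is less than~$4k$, so $c$ has at most $5k$ own moves.
The end cell has none.

\medskip\noindent\textbf{Other moves.}
The own moves divide the existence of $c$ into at most $5k+1$ periods.
During one period, the block of $c$ keeps the same left border.
A move of this period can touch $c$ only if its working block is directly to the left of that border.
No other move of the period uses the border, because its working block would contain~$c$.
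By rule~4, each of these moves except the last leaves the front of the block of $c$ lent.
By rule~5, only the first and the last of them can touch~$c$.

Altogether, $c$ is touched at most $5k+2(5k+1)=15k+2$ times.
\end{proof}

\end{document}
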